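\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\setenumerate{label={\normalfont(\roman*)}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Locally excluding long holes and other induced minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrishami, Knappe and Kobler proved that all balls of radius $r/2$ in a graph are chordal exactly when its $r$-local cover is chordal, and they described these graphs by induced subgraphs and by local separators. We extend their whole theorem to graphs without induced cycles longer than $k$, and we determine exactly for which pairs $(k,r)$ the extension holds.

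We then replace the cycle by an arbitrary $2$-connected graph $H$, excluded as an induced minor. For large $r$, the absence of $H$ passes from the balls to the local cover if and only if $H$ is a cycle, or a cycle with one more vertex joined to two or three consecutive vertices. Along the way we confirm the conjecture of Abrishami, Knappe and Kobler on locally series-parallel graphs.
\end{abstract}

\maketitle

\section{Introduction}

A long induced cycle is a global object: a graph may contain one although all its small balls are trees. The \emph{$r$-local cover} $G_r$ of Diestel, Jacobs, Knappe and Kurkofka \cite{DJKK} keeps the small balls of a graph $G$ and unfolds everything else. One may therefore hope that a structure which is locally absent from $G$ is absent from $G_r$ altogether. Abrishami, Knappe and Kobler \cite{AKK} proved this for induced cycles of length at least four. We determine how far their theorem extends, first to longer cycles and then to all $2$-connected induced minors.

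Let $r\ge3$ be an integer. The \emph{$r/2$-ball} $B_G(v,r/2)$ consists of the vertices $x$ with $d(v,x)\le r/2$ and the edges $xy$ with $d(v,x)+d(v,y)<r$. A graph is \emph{$r$-locally $\cC$} if all its $r/2$-balls lie in the class $\cC$. A \emph{hole} is an induced cycle of length at least four. For $k\ge3$, let $\cC_k$ be the class of graphs with no hole longer than $k$, so that $\cC_3$ is the class of chordal graphs.\footnote{The graphs in $\cC_k$ are often called $k$-chordal. We avoid this term, since it has a different meaning in \cite{AKK}.}

A \emph{$k$-wheel} in $G$ is a vertex $c$ together with a hole of $G-c$ that is longer than $k$ and whose vertices all have distance at most $k/2$ from $c$ in $G$. A hole of $G$ is \emph{$r$-local} if it is contained in an $r/2$-ball. A vertex set $X$ is \emph{$k$-tied} if any two distinct non-adjacent vertices of $X$ lie on a common $r$-local hole, and every such hole has length at most $k$. Local separators are defined in Section~\ref{sec:sepback}.

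\begin{mainresult}\label{thm:main}
Let $G$ be a (possibly infinite) graph, and let $r\ge k\ge3$ be integers such that $r$ is odd or $k=3$. The following are equivalent:
\begin{enumerate}
\item $G$ is $r$-locally $\cC_k$.
\item $G$ has no hole of length $\ell$ with $k<\ell\le r$, and no $k$-wheel.
\item The $r$-local cover $G_r$ lies in $\cC_k$.
\item Every minimal $r$-local separator of $G$ is $k$-tied.
\end{enumerate}
\end{mainresult}

A $3$-wheel is an induced wheel, and a $3$-tied set is a clique. So the case $k=3$ is precisely the main theorem of \cite{AKK}.

\subsection{The exact range of locality}
We say that a class $\cC$ \emph{lifts at $r$} if $G_r\in\cC$ for every $r$-locally $\cC$ graph $G$. It \emph{descends at $r$} if the converse implication holds. Question~4.1 of \cite{AKK} asks which classes do both. For odd $r$ the balls are induced subgraphs, so every hereditary class descends and the question is only about lifting. Our second result shows that no further pair $(k,r)$ can be added to Theorem~\ref{thm:main}.

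\begin{mainresult}\label{thm:range}
Let $k,r\ge3$ be integers. The class $\cC_k$ lifts at $r$ if and only if $r\ge k$. It descends at $r$ if and only if $r$ is odd or $k=3$.
\end{mainresult}

\subsection{Excluding an arbitrary induced minor}
For a finite graph $H$, let $\cF_H$ be the class of graphs that do not have $H$ as an induced minor. If $H$ is the cycle of length $k+1$, then $\cF_H=\cC_k$. We ask which graphs can take the place of this cycle.

A \emph{cap} is a cycle with one more vertex that is joined to exactly two consecutive vertices of the cycle. A \emph{twin wheel} is defined in the same way with three consecutive vertices. The cycle may be a triangle, so the smallest cap is the diamond $K_4-e$ and the smallest twin wheel is $K_4$.

\begin{mainresult}\label{thm:class}
Let $H$ be a finite $2$-connected graph and let $r\ge52|H|^2$ be an integer. Then $\cF_H$ lifts at $r$ if and only if $H$ is a cycle, a cap or a twin wheel.
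\end{mainresult}

The theorem of \cite{AKK} holds at every degree of locality. The excluded graphs with this stronger property are $K_3$, $C_4$, the diamond and $K_4$:

\begin{mainresult}\label{thm:all}
Let $H$ be a finite $2$-connected graph. Then $\cF_H$ lifts and descends at every $r\ge3$ if and only if $|H|\le4$.
\end{mainresult}

\subsection{Locally series-parallel graphs}
The graphs in $\cF_{K_4}$ are those without a $K_4$ minor, the \emph{series-parallel} graphs. As in \cite{AKK}, a subdivision $M$ of a wheel or of $K_4$ is \emph{$r$-local} if $M=B_M(v,r/2)$ for some vertex $v$. For $H=K_4$ we obtain the following statement, which is Conjecture~4.3 of \cite{AKK}.

\begin{mainresult}\label{thm:sp}
For a (possibly infinite) graph $G$ and an integer $r\ge3$, the following are equivalent:
\begin{enumerate}
\item $G$ is $r$-locally series-parallel.
\item No subgraph of $G$ is an $r$-local subdivision of a wheel or of $K_4$.
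\item $G_r$ is series-parallel.
\end{enumerate}
\end{mainresult}

\subsection{Earlier work}
The theorem of \cite{AKK} has since been complemented by graph-decompositions of locally chordal graphs \cite{AK,JK} and by an analog for interval graphs \cite{AABKN}. These results stay within the locally chordal graphs. Our Lemma~\ref{lem:delete} adapts the exchange argument of \cite[Theorem~2]{AKK}, minimizing a vertex set instead of a number of triangles. Statement~(iv) of Theorem~\ref{thm:main} is modeled on the description of $\cC_k$ by minimal separators; see \cite{KMNS}.

Theorem~\ref{thm:sp} is close to work of Carmesin \cite{Car}. He proved that a finite graph either contains a subdivided wheel whose faces at the hub have length at most $r$, or has a graph-decomposition of locality $r$ and width at most two. For finite graphs this contains the essential step, and the plan of growing a wheel from a geodesic cycle is his. We give a direct proof that applies to infinite graphs and keeps a prescribed cycle in the wheel. Both features are needed for Theorem~\ref{thm:class}.

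\subsection{How this paper is organized}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:char} and Theorem~\ref{thm:range} in Section~\ref{sec:range}. Section~\ref{sec:sp} treats series-parallel graphs. Its tools are used again in Section~\ref{sec:class}, where we prove Theorems~\ref{thm:class} and~\ref{thm:all}.

\subsection{Notation \texorpdfstring{\&}{and} conventions}
Graphs are simple and may be infinite. We write $|H|$ for the number of vertices of $H$ and $\|P\|$ for the length of a path or cycle $P$. An \emph{$X$-path} is a non-trivial path that meets the vertex set $X$ exactly in its ends. A path runs \emph{through} $X$ if it has inner vertices and they all lie in $X$. A cycle is \emph{geodesic} if it contains a shortest path between any two of its vertices. A \emph{model} of $H$ is a family of disjoint finite connected \emph{branch sets} $A_h$, one for each vertex $h$ of $H$, such that $A_h$ and $A_{h'}$ are joined by an edge exactly when $hh'\in E(H)$. A graph has $H$ as an \emph{induced minor} if it contains a model of $H$.

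\section{Characterizations of graphs that locally have no long hole}\label{sec:char}

\subsection{Background: Local cover \texorpdfstring{\&}{and} binary cycle space}
Sums of cycles are finite symmetric differences of edge sets. A graph is \emph{$s$-generated} if each of its cycles is a sum of cycles of length at most $s$. Every cycle $O$ is a sum of geodesic, and hence induced, cycles of length at most $\|O\|$.

The covering $p_r\colon G_r\to G$ corresponds, for each component of $G$, to the normal subgroup of the fundamental group generated by the cycles of length at most $r$. We use three facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The map $p_r$ sends the $r/2$-ball around any vertex isomorphically onto the $r/2$-ball around its image \cite[Lemma~4.3]{DJKK}.
\item\label{F2} $G_r$ is $r$-generated \cite[Lemma~4.6]{DJKK}.
\item\label{F3} We have $G_r=G$ if $G\in\cC_r$. The property $G_r=G$ is preserved by attaching a pendant edge, or a path that closes a cycle of length at most $r$. Both statements are immediate from the definition.
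\end{enumerate}

A closed walk of length at most $r$ lies in the $r/2$-ball around each of its vertices. By \ref{F1} it lifts to a closed walk, so distinct vertices in a fiber of $p_r$ have distance greater than $r$. Moreover, an $r$-local hole of $G$ lifts to a hole of the same length. A hole of $G_r$ of length at most $r$ projects to a hole of the same length, since a chord at a vertex $x$ would lie in the ball around $x$ and so would lift to a chord.

\subsection{Characterization via induced subgraphs and via coverings}

\begin{lemma}\label{lem:delete}
Let $k\ge3$ and let $G$ be $k$-generated. Suppose that for every vertex $c$ there is a subgraph $B_c$ of $G$ that contains all cycles of length at most $k$ through $c$ and satisfies $B_c-c\in\cC_k$. Then $G\in\cC_k$.
\end{lemma}

\begin{proof}
Let $O$ be a hole. Choose a smallest finite set $U\supseteq V(O)$ such that $O$ is a sum of cycles of length at most $k$ in $G[U]$, and fix such a sum. Suppose that there is a vertex $c\in U\setminus V(O)$, and let $Z$ be the sum of the summands through $c$. Neither $O$ nor the other summands have an edge at $c$, so neither has $Z$. Thus $Z$ lies in the cycle space of the subgraph of $B_c-c$ induced by its vertices in $U$. This subgraph is in $\cC_k$, so $Z$ is a sum of cycles of length at most $k$ in $G[U]-c$. The same then holds for $O$, contrary to the choice of $U$. Hence $U=V(O)$. As $O$ is the only cycle of $G[U]$, we get $\|O\|\le k$.
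\end{proof}

If we let $B_c$ be the subgraph induced by the vertices within distance $k/2$ of $c$, we obtain an algebraic characterization of $\cC_k$. Its case $k=3$ is \cite[Theorem~3]{AKK}.

\begin{corollary}\label{cor:alg}
A graph lies in $\cC_k$ if and only if it is $k$-generated and has no $k$-wheel.\qed
\end{corollary}

\begin{corollary}\label{cor:lift}
The class $\cC_k$ lifts at every $r\ge k$.
\end{corollary}

\begin{proof}
If $G$ is $r$-locally $\cC_k$, then so is $G_r$ by \ref{F1}. Each cycle of length at most $r$ in $G_r$ lies in a ball, and so is a sum of cycles of length at most $k$. By \ref{F2}, $G_r$ is $k$-generated. Now apply Lemma~\ref{lem:delete} with $B_c=B_{G_r}(c,r/2)$.
\end{proof}

Under the hypotheses of Theorem~\ref{thm:main} we have $2\lfloor k/2\rfloor+1\le r$. Therefore
\begin{equation}\label{eq:inside}
\text{the vertices within distance $k/2$ of $c$ induce a subgraph of the $r/2$-ball around $c$.}
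\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\normalfont(i)$\leftrightarrow$(iii)} and {\normalfont(ii)$\to$(iii)}]
Corollary~\ref{cor:lift} gives (i)$\to$(iii). If (iii) holds, then the balls of $G_r$ lie in $\cC_k$: for odd $r$ they are induced subgraphs, and for $k=3$ we use that balls of chordal graphs are chordal \cite[Theorem~2.2]{AKK}. So (i) follows from \ref{F1}.

Assume (ii). Since holes of length at most $r$ project to holes, $G_r$ has no hole of length $\ell$ with $k<\ell\le r$. By \ref{F2} it is $k$-generated. By \eqref{eq:inside} and \ref{F1}, a $k$-wheel of $G_r$ would project to a $k$-wheel of $G$. Hence Corollary~\ref{cor:alg} gives (iii).
\end{proof}

\subsection{Background: Local separators}\label{sec:sepback}
The following notions come from \cite{CJKK,AKK}. For $X\subseteq V(G)$, let $\partial X$ be the set of edges with exactly one end in $X$. Call two edges of $\partial X$ \emph{related} if they are the first and last edge of a walk that meets $X$ exactly in its ends and lies in a cycle of length at most $r$. The classes of the equivalence relation generated in this way are the \emph{$r$-local components at $X$}.

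Let $uvw$ be an induced path. A set $X$ with $v\in X$ and $u,w\notin X$ is an \emph{$r$-local separator for $uvw$} if $uv$ and $vw$ lie in different $r$-local components at $X$. A \emph{minimal $r$-local separator} is a set that is inclusion-minimal with this property for some $uvw$.

Every induced path $uvw$ has a minimal $r$-local separator. Indeed, $V(G)\setminus\{u,w\}$ is an $r$-local separator for $uvw$. So is the intersection of any chain of such separators, because the equivalence of two edges is witnessed by finitely many vertices. Thus Zorn's lemma applies.

\begin{lemma}\label{lem:sep}
Let $X$ be an $r$-local separator for $uvw$, and let $\hat u\hat v\hat w$ be a lift of this path. Then $p_r^{-1}(X)$ separates $\hat u$ from $\hat w$ in $G_r$.
\end{lemma}

\begin{proof}
Let $E$ be the $r$-local component containing $uv$. The edges of $\partial X$ on a cycle of length at most $r$ come in related pairs, so the cycle has an even number of edges in $E$. By \ref{F1} and \ref{F2}, every cycle of $G_r$ has an even number of edges in $p_r^{-1}(E)$. A $\hat u$--$\hat w$ path avoiding $p_r^{-1}(X)$ would form with $\hat v$ a cycle that has exactly one such edge.
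\end{proof}

\subsection{Characterization via minimal local separators}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\normalfont(iv)$\to$(ii)}]
By \eqref{eq:inside}, all holes forbidden in (ii) are $r$-local. So let $O$ be an $r$-local hole. Let $uvw$ be a subpath of $O$ and let $X$ be a minimal $r$-local separator for it. Since $O$ lifts to a cycle, Lemma~\ref{lem:sep} shows that $X$ contains a vertex of $O-\{u,v,w\}$. This vertex is not adjacent to $v\in X$, so $\|O\|\le k$ by (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\normalfont(iii)$\to$(iv)}]
Let $X$ be a minimal $r$-local separator for $uvw$, and let $\hat u\hat v\hat w$ be a lift. Let $A$ be the component of $G_r-p_r^{-1}(X)$ containing $\hat u$. Let $D$ be the component of $G_r-N(A)$ containing $\hat w$; by Lemma~\ref{lem:sep} it differs from $A$. Put $\hat Y=N(D)$ and $Y=p_r(\hat Y)$, so that $\hat v\in\hat Y$ and $Y\subseteq X$. Any two non-adjacent vertices of $\hat Y$ lie on a hole, formed by shortest paths through $A$ and through $D$. By (iii) this hole has length at most $k$. In particular, any two vertices of $\hat Y$ have distance at most $r/2$. As distinct vertices of a fiber have distance greater than $r$,
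\begin{equation}\label{eq:closed}
\text{every vertex of $p_r^{-1}(Y)$ within distance $r/2$ of $\hat Y$ lies in $\hat Y$.}
\end{equation}

Let $E$ be the set of projections of the edges between $\hat Y$ and $D$. By \eqref{eq:closed} we have $E\subseteq\partial Y$. Since $\hat v$ is the only lift of $v$ in $\hat Y$, the set $E$ contains $vw$ but not $uv$. Consider a walk that starts with an edge of $E$, meets $Y$ exactly in its ends, and lies in a cycle of length at most $r$. Its lift starting in $\hat Y$ runs through $D$ and, by \eqref{eq:closed}, ends in $\hat Y$. So its last edge lies in $E$. Thus $E$ is a union of $r$-local components at $Y$, and $Y$ is an $r$-local separator for $uvw$. By minimality, $X=Y$.

Two non-adjacent vertices of $X$ are therefore projections of non-adjacent vertices of $\hat Y$. The hole found above projects to an $r$-local hole containing them. Finally, every $r$-local hole lifts to a hole of $G_r$, and so has length at most $k$.
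\end{proof}

\subsection{Extra: Hereditary classes without long holes}

\begin{corollary}
Let $r\ge k\ge3$ with $r$ odd, and let $\cC\subseteq\cC_k$ be defined by forbidding finite induced subgraphs. Then $\cC$ lifts at $r$ if and only if each of its minimal forbidden induced subgraphs is a hole longer than $k$ or has radius at most $(r-1)/2$.
\end{corollary}

\begin{proof}
The condition is sufficient by Corollary~\ref{cor:lift} and \ref{F1}. A minimal forbidden graph $F$ that violates it lies in $\cC_k$, so $F_r=F$ by \ref{F3}. Its balls are proper induced subgraphs, and so lie in $\cC$.
\end{proof}

For example, weakly chordal graphs and distance-hereditary graphs lift and descend at every odd $r\ge5$.

\section{The exact range of locality}\label{sec:range}

\begin{lemma}\label{lem:path}
Let $P$ be an $x$--$y$ path in $G$ whose inner vertices have degree two, and let $c$ be a vertex that is not one of them. If $P\subseteq B_G(c,r/2)$, then $d(c,x)+\|P\|+d(c,y)\le r$.
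\end{lemma}

\begin{proof}
Some edge $ab$ of $P$ satisfies $d(c,a)=d(c,x)+\|xPa\|$ and $d(c,b)=d(c,y)+\|bPy\|$, where $a$ precedes $b$. This edge lies in the ball, so $d(c,a)+d(c,b)+1\le r$.
\end{proof}

The next construction hides a subdivision of a given graph from all balls. Let $J$ be a finite graph. Let $a_1b_1,\dots,a_nb_n$, with $n\ge1$ and the $b_i$ distinct, be edges whose deletion leaves a forest $T$. Add to $T$ a clique $\{z_1,\dots,z_n\}$ complete to $T$, and for each $i$ a vertex $x_i$ adjacent to $a_i$ and $z_i$. The resulting graph, the \emph{core}, is chordal. Finally, for each $i$ add a new $x_i$--$b_i$ path $P_i$ of length $r-2$, and call the result $G(J)$.

The paths $P_i$ and $x_iz_ib_i$ form a cycle $O_i$ of length $r$, so $G(J)_r=G(J)$ by \ref{F3}. Deleting all $z_i$ leaves the graph $J$ with each edge $a_ib_i$ replaced by a path of length $r-1$.

\begin{lemma}\label{lem:hide}
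For every $r/2$-ball $B$ of $G(J)$ there is an $i$ such that every hole of $B$ consists of $P_i$ and an induced path of the core.
\end{lemma}

\begin{proof}
Let $c$ be the center of $B$. The only common neighbor of $x_i$ and $b_i$ outside $P_i$ is $z_i$. So by Lemma~\ref{lem:path}, $P_i\subseteq B$ implies $c\in O_i$. As the cycles $O_i$ are disjoint, $B$ contains at most one $P_i$. Since the core is chordal, every hole of $G(J)$ that lies in $B$ has the desired form, and only $O_i$ can be such a hole of length at most $r$.

It remains to show that every hole $O$ of $B$ is a hole of $G(J)$. This is clear for odd $r$, so let $r=2d$. Suppose that $w\in O$ has distance $d$ from $c$. Its neighbors $p,q$ on $O$ have distance $d-1$ from $c$, and so are non-adjacent in $G(J)$. The vertices of a shortest $c$--$p$ path and a shortest $c$--$q$ path include an induced $p$--$q$ path. Together with $w$ it forms a hole of $G(J)$ in $B$ of length at most $r$, on which only $w$ has distance $d$ from $c$. This hole is $O_i$, so there is at most one such vertex $w$. Hence $O$ has no chord in $G(J)$.
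\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Both positive statements were shown in Section~\ref{sec:char}; the proof of (iii)$\to$(i) did not use $r\ge k$.

Let $r<k$. Take $J=v_1\dots v_kv_1$ with $a_i=v_i$ and $b_i=v_{i+1}$ for all $i$ modulo $k$. The induced $x_i$--$b_i$ paths of the core are $x_iz_ib_i$ and the paths $x_ia_iz_\ell b_i$ with $\ell\ne i$. By Lemma~\ref{lem:hide}, all balls of $G(J)$ lie in $\cC_{r+1}\subseteq\cC_k$. But $G(J)_r=G(J)$ has a hole of length $k(r-1)$. So $\cC_k$ does not lift at $r$.

Now let $r$ be even and $k\ge4$. If $k=4$, let $G$ be the triangular prism and $v$ any vertex. Then $G\in\cC_4$, while $B_G(v,2)$ misses an edge of a triangle and has a hole of length five. If $k\ge5$, take a clique $\{w_1,\dots,w_k\}$. Add vertices $u_i$ adjacent to $w_i$ and $w_{i+1}$ for all $i$ modulo $k$, and a vertex $v$ adjacent to all $u_i$. In this graph $G$, every hole contains $v$ and has length at most five, while $B_G(v,2)$ has the hole $w_1u_1\dots w_ku_kw_1$.

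In both cases $G_r=G$ by \ref{F3}. In the second case we start from the chordal graph $G-v$ and add the edges $vu_i$ in order, each after the first closing a $4$-cycle. Now attach a pendant path of length $r/2-2$ at $v$. The $r/2$-ball around its far end has a hole longer than $k$, so $\cC_k$ does not descend at $r$.
\end{proof}

\section{Locally series-parallel graphs}\label{sec:sp}

\subsection{Background: Ears \texorpdfstring{\&}{and} skeletons}
Let $G$ be $s$-generated with $s\ge3$. Let $X$ be a connected vertex set, and let $D$ be a component of $G-X$ with a neighbor in $X$. An \emph{ear} is a segment of a cycle of length at most $s$ that starts in $X$, runs through $D$ and ends in $X$. Its ends may coincide. The following parity argument is standard; compare \cite{Tim}.

\begin{lemma}\label{lem:ears}
For every partition of the edges between $X$ and $D$ into two non-empty classes, some ear starts in one class and ends in the other. Consequently, the vertices of $D$ within distance $s/2$ of $X$ form a connected set.
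\end{lemma}

\begin{proof}
As $X$ and $D$ are connected, some cycle has exactly one edge in each class. Hence some cycle of length at most $s$ has an odd number of edges in the first class, and one of its ears is as desired. For the second statement, note that every component of the set in question sends an edge to $X$, and that the interior of each ear lies in one such component.
\end{proof}

An induced cycle $O$ of a graph $G$ is \emph{rich} if it lies in a subdivision of $K_4$ in $G$. Since $O$ then contains three or four branch vertices, this happens if and only if one of the following holds:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} some component of $G-O$ has at least three neighbors on $O$;
\item\label{R2} two components of $G-O$ have exactly two neighbors each, and these four vertices are distinct and alternate on $O$.
\end{enumerate}
Every cycle of a $3$-connected graph lies in a subdivision of $K_4$. Indeed, if the cycle misses a vertex, take a fan of three paths from that vertex to the cycle. Otherwise it has a chord, which is crossed by another chord because its ends do not separate the graph.

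We also need a single torso of the Tutte decomposition, which we construct directly. Let $K$ be a subdivision of $K_4$ in $G$. Let $W=W(K)$ be the set of vertices $w$ such that, for each set $S\not\ni w$ of at most two vertices, $G-S$ contains a path from $w$ to a branch vertex of $K$. The \emph{torso} is the graph on $W$ in which $x$ and $y$ are adjacent if $G$ has a $W$-path between them. A \emph{skeleton} for $K$ is a union of induced $W$-paths $P_{xy}$ of $G$, one from $x$ to $y$ for each edge $xy$ of the torso. It is \emph{shortest} if each $P_{xy}$ is as short as possible.

\begin{lemma}\label{lem:skeleton}
Every component of $G-W$ has at most two neighbors in $W$. Every skeleton is an induced subgraph of $G$ and a subdivision of the torso, and all its induced cycles are rich in it. If $G$ is $r$-generated, then so is every shortest skeleton.
\end{lemma}

\begin{proof}
A component with three neighbors contains a vertex $t$ with a fan of three paths to $W$. Any two vertices other than $t$ miss one of these paths, so $t\in W$, a contradiction. Hence the interiors of different paths $P_{xy}$ lie in different components of $G-W$. So every skeleton is induced and is a subdivision of the torso.

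If $|S|\le2$, then the branch vertices of $K$ outside $S$ lie in one component of $G-S$, and hence so does $W\setminus S$. Thus the torso is $3$-connected, which gives richness.

Now fix a shortest skeleton and a direction of each torso edge. Let $E_{xy}$ be the set of first edges of the $W$-paths from $x$ to $y$. For a finite edge set $Z$, let $\pi(Z)$ be the sum of all $P_{xy}$ for which $|Z\cap E_{xy}|$ is odd. The map $\pi$ is linear. It sends a cycle with at most two vertices in $W$ to $\emptyset$. In any other cycle it replaces each $W$-path by the corresponding $P_{xy}$. So it fixes the cycles of the skeleton and makes no cycle longer. The last statement follows.
\end{proof}

\subsection{A wheel through a geodesic cycle}

\begin{lemma}\label{lem:wheel}
Let $O$ be a rich geodesic cycle of length at most $r$ in an $r$-generated graph $G$. Then $O$ lies in an $r$-local subdivision of a wheel or of $K_4$ in $G$.
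\end{lemma}

\begin{proof}
We find a subdivision that is a union of cycles of length at most $r$ with a common vertex $y$. Call a path through $G-O$ between distinct vertices $x,y\in O$ \emph{short} if its length is at most $r-d(x,y)$. As $O$ is geodesic, such a path forms a cycle of length at most $r$ with an arc of $O$. We use ears for $X=V(O)$ and $s=r$. Every ear with distinct ends is short.

Suppose that \ref{R2} holds. By Lemma~\ref{lem:ears} there are short paths $P$ and $Q$ through the two components. Each arc of $O$ between the ends of $P$ contains an end of $Q$. So $O\cup P\cup Q$ is a subdivision of $K_4$ as desired.

Now let $D$ be a component as in \ref{R1}. For $y\in N(D)$, let $B_y$ be the $r/2$-ball around $y$ in $G[D+y]$, and call the components of $B_y-y$ the \emph{sectors at $y$}. Every edge from $y$ to $D$ \emph{enters} one sector at $y$, and a path starting with this edge enters that sector too. If an ear has both ends at $y$, then its first and last edge enter the same sector.

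We claim that some sector $A$ at some $y$ is entered by a short $y$--$x$ path $P$ and by a short $y$--$z$ path $Q$ with $x\ne z$. Suppose not. By Lemma~\ref{lem:ears} there is an ear with distinct ends $x,y$. Consider the sectors at $x$ entered by a short path to $y$, and the sectors at $y$ entered by a short path to $x$. Let $E$ be the set of edges entering these sectors. By our assumption, every ear that starts in $E$ also ends in $E$. But $E$ is non-empty and contains no edge at a third neighbor of $D$. This contradicts Lemma~\ref{lem:ears} and proves the claim.

Let $T$ be a breadth-first search tree of $B_y$ rooted at $y$. Let $u$ and $w$ be the last vertices of $P$ and $Q$ in $A$. We replace $yPu$ by $yTu$ and $yQw$ by $yTw$. The tree paths lie in $A+y$ and are shortest paths of $G[D+y]$, so $P$ and $Q$ remain short paths.

Suppose first that $P$ and $Q$ now meet in $D$. Among all pairs of short $y$--$x$ and $y$--$z$ paths that meet in $D$, choose $P,Q$ with $\|P\|+\|Q\|$ minimum. Every common vertex $t\in D$ satisfies $\|yPt\|=\|yQt\|$. Otherwise we could replace the longer segment by the shorter one and obtain a smaller pair with a common first edge. Let $t$ be the last vertex of $P$ on $Q$. Then $P'=yQtPx$ is short, and $O\cup P'\cup Q$ is a subdivision of $K_4$ as desired.

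Suppose next that $P$ and $Q$ meet only in $y$. Then $u$ and $w$ lie in different components of $T-y$. As $A$ is connected, it contains distinct components $T_0\ni u,\,T_1,\dots,T_\ell\ni w$ of $T-y$ and edges $e_i$ from $T_{i-1}$ to $T_i$. The fundamental cycle $Z_i$ of $e_i$ contains $y$, and it has length at most $r$ since $e_i\in B_y$. Let $R$ be the $u$--$w$ path in the tree formed by the $T_i$ and $e_i$. Then $O\cup P\cup Q\cup Z_1\cup\dots\cup Z_\ell$ is a subdivided wheel with hub $y$. Its rim consists of $xPuRwQz$ and the $x$--$z$ arc of $O$ that avoids $y$. Its spokes are the other two arcs of $O$ and, for each $i$, the path in $T$ from $y$ to $R\cap T_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
The implication (iii)$\to$(i) follows from \ref{F1}. For (i)$\to$(ii), note that an $r$-local subdivision lies in a ball of $G$ and has a $K_4$ minor.

Suppose that (iii) fails. Then $G_r$ contains a subdivision of $K_4$. By \ref{F2} and Lemma~\ref{lem:skeleton}, a shortest skeleton for it is $r$-generated. A shortest cycle of this skeleton has length at most $r$, and it is geodesic and rich in the skeleton. So Lemma~\ref{lem:wheel} gives an $r$-local subdivision of a wheel or of $K_4$ in $G_r$. By \ref{F1} it projects isomorphically into $G$, and (ii) fails.
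\end{proof}

\section{Classification of the excluded induced minors}\label{sec:class}

\subsection{Graphs whose exclusion does not lift}

\begin{lemma}\label{lem:neg1}
Suppose that a finite graph $H$ has a triangle-free induced minor $H_0$ with more edges than vertices. Then $\cF_H$ lifts at no $r\ge4$.
\end{lemma}

\begin{proof}
Let $J$ arise from $H$ by subdividing each edge once. Let the $b_i$ be the new vertices, and let $a_i$ be a neighbor of $b_i$. Then $G(J)_r=G(J)$ has $H$ as an induced minor.

Suppose that a ball $B$ of $G(J)$ contains a model of $H_0$. Take $P_i$ from Lemma~\ref{lem:hide} and an edge $e$ of $P_i$. It has an end of degree two, so it is not a chord of any cycle. Hence $B-e$ is chordal. Deleting $e$ either removes at most one adjacency between branch sets, or splits one branch set into two non-adjacent connected sets. In both cases $B-e$ has a triangle-free induced minor with at least as many edges as vertices. This minor has a hole, which is impossible since induced minors of chordal graphs are chordal.
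\end{proof}

\begin{lemma}\label{lem:neg2}
If a finite connected graph $H$ has two edge-disjoint cycles, then $\cF_H$ lifts at no $r\ge4|H|$.
\end{lemma}

\begin{proof}
Give each common vertex $v$ of the two cycles a new neighbor, which takes over the two edges of the second cycle at $v$. The resulting graph $H'$ has at most $2|H|$ vertices and two disjoint cycles. It contracts to $H$, and its cycle space has the same dimension as that of $H$. Choose a spanning tree $T$ of $H'$ for which both disjoint cycles are fundamental. Subdivide every edge outside $T$ so that its fundamental cycle has length exactly $r$. The resulting graph $G$ has $H$ as an induced minor, and $G_r=G$ by \ref{F3}.

Every subdivided edge is longer than every path of $T$. So by Lemma~\ref{lem:path}, a ball contains a subdivided edge only if its center lies on the corresponding fundamental cycle. Thus no ball contains both disjoint cycles. The cycle space of each ball therefore has smaller dimension than that of $H$, and no ball has $H$ as a minor.
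\end{proof}

\begin{proof}[Proof of the forward implication of Theorem~\ref{thm:class}]
Suppose that $\cF_H$ lifts at $r$ and that $H$ is not a cycle. Suppressing the vertices of degree two gives a loopless multigraph $M$ of minimum degree at least three. By Lemma~\ref{lem:neg2}, $M$ has no two edge-disjoint cycles. It is well known that $M$ is then a triple edge, $K_4$ or $K_{3,3}$; we include the argument.

Let $C$ be a shortest cycle of $M$, of length $g$. Then $M-E(C)$ is a forest. So each component $D$ of $M-C$ is a tree that sends at least $|D|+2$ edges to distinct vertices of $C$. If $g=2$, there is no such component and $M$ is a triple edge. If $g\ge3$, then every vertex of $C$ has a neighbor outside $C$. Some vertex of $M-C$ has two neighbors on $C$, so $g\le g/2+2$ and $g\le4$. Two components would have two common neighbors and give a cycle in $M-E(C)$. So there is exactly one component, it is adjacent to all of $C$, and it has at most $g-2$ vertices. This gives $K_4$ if $g=3$ and $K_{3,3}$ if $g=4$.

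Lemma~\ref{lem:neg1} rules out all subdivisions of $K_{3,3}$ and all triangle-free subdivisions of the triple edge. The other simple subdivisions of the triple edge are the caps. Finally, let $H$ be a subdivision of $K_4$ with branch vertices $a,b,c,d$. If $ab$ and $ac$ are subdivided, contract the path from $b$ to $c$. If $ab$ and $cd$ are subdivided, delete the interior of the path from $c$ to $d$. In both cases further contractions give $K_{2,3}$, which Lemma~\ref{lem:neg1} rules out. So at most one edge is subdivided, and $H$ is a twin wheel.
\end{proof}

\subsection{Caps \texorpdfstring{\&}{and} twin wheels}
In this subsection $H$ is a cycle of length $j+m$ with one more vertex joined to $j$ consecutive vertices, where $j\in\{2,3\}$ and $m\ge1$. We put $L=2m+2$ and assume that $r\ge13L^2$.

A hole of a graph $F$ is \emph{wide} if two of its vertices have distance at least $L$ in $F$. A hole $O$ is \emph{$2$-rich} if some component of $F-O$ has at least two neighbors on $O$, and \emph{$3$-rich} if it is rich. The next two lemmas show that a wide $j$-rich hole forces a model of $H$, while without wide holes a model can be chosen to be small.

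\begin{lemma}\label{lem:force}
Let $O$ be a $j$-rich hole of a graph $F$. If $O$ is wide, or has $m$ consecutive vertices of degree two in $F$, then $F\notin\cF_H$.
\end{lemma}

\begin{proof}
A wide hole has at least $4m+4$ vertices, so any four of its vertices miss $m$ consecutive ones.

Suppose first that some connected set $D$ in $F-O$ has at least $j$ neighbors on $O$, and choose $D$ finite and minimal. It suffices to find $m$ consecutive vertices of $O$ with no neighbor in $D$. For then we split the rest of $O$ into $j$ paths, each with a neighbor in $D$, and obtain a model of $H$. So we may assume that $O$ is wide. If $|D|\ge2$, then $D$ is the union of two smaller connected sets, and so has at most four neighbors on $O$. If $|D|=1$ and there are no such $m$ vertices, then all of $O$ lies within distance $m$ of $D$, and $O$ is not wide.

In the remaining case, $j=3$ and \ref{R2} holds. Contracting the two components turns their union with $O$ into a subdivision of $K_4$ in which some edge is subdivided at least $m$ times. This graph contracts to $H$.
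\end{proof}

\begin{lemma}\label{lem:small}
If $F\notin\cF_H$ has no wide hole, then some model of $H$ in $F$ lies within distance $3L$ of a single vertex.
\end{lemma}

\begin{proof}
We begin with an observation. Let $R$ be a connected set and let $P$ be an induced path in $F-R$ whose ends have neighbors in $R$. Then $P$ lies within distance $L$ of $R$. Indeed, a vertex of $P$ with no neighbor in $R$ is an inner vertex of a subpath of which exactly the ends have neighbors in $R$. A shortest path through $R$ completes this subpath to a hole, and this hole is not wide.

Take a model with branch sets $A_1,\dots,A_{j+m}$ in cyclic order and $A_0$ adjacent to $A_1,\dots,A_j$. Let $O$ be a shortest cycle that traverses $A_1,\dots,A_{j+m}$ once in this order. It is induced, so it lies within distance $L$ of each of its vertices.

For $1\le i\le j$, let $T_i$ be a shortest path in $F[A_i]$ from $O$ to a vertex with a neighbor in $A_0$. Let $T_i'$ be the longest initial segment of $T_i-O$ whose last vertex has a neighbor on $O$; it is empty if $T_i-O$ is. Add the rest of $T_i-O$ to $A_0$, and replace $A_i$ by $(A_i\cap O)\cup T_i'$. For $i>j$, replace $A_i$ by $A_i\cap O$. The vertices added to $A_0$ have no neighbors on $O$, so we again have a model.

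By the observation, the connected set $R=A_1\cup\dots\cup A_{j+m}$ now lies within distance $L$ of $O$. For $1\le i\le j$, choose $a_i\in A_0$ with a neighbor in $A_i$, and shrink $A_0$ to a union of shortest $a_1$--$a_i$ paths in $F[A_0]$. By the observation again, $A_0$ then lies within distance $L$ of $R$.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $G$ be $r$-locally $\cF_H$, and let $F$ be an induced subgraph of $G$ all of whose holes are $j$-rich in $F$.
\begin{enumerate}
\item If $F$ is $r$-generated, then $F$ is $2L$-generated.
\item If $F$ is $6L^2$-generated, then $F$ has no wide hole and $F\in\cF_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $F$ has a geodesic cycle $O$ with $2L<\|O\|\le r$, and $O$ is a wide hole. We find a ball $B$ of $G$ such that $O$ is a $j$-rich hole of $B\cap F$. For $j=3$ this follows from Lemma~\ref{lem:wheel} applied to $F$, as wheels are $3$-connected. For $j=2$, Lemma~\ref{lem:ears} gives an ear in $F$ with distinct ends on $O$, and we take the ball around one of these ends. Now $B\cap F$ is an induced subgraph of $B$ in which $O$ is wide. This contradicts Lemma~\ref{lem:force}.

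(ii) Put $s=6L^2$, so that $L+1+s\le(r-1)/2$. Distances and neighborhoods refer to $F$. Suppose that $O$ is a wide hole. Choose a subpath $X$ of $O$ that starts at a vertex $v$ and stops at its first vertex of distance $L$ from $v$. Let $a,b$ be the two neighbors of $X$ on $O$. Since $L\ge4$, the path $O-X-\{a,b\}$ is non-empty, and it lies in a component $D$ of $F-N[X]$.

By Lemma~\ref{lem:ears}, the vertices of $D$ within distance $s/2$ of $N[X]$ form a connected set. A shortest $a$--$b$ path through this set completes $X$ to a wide hole $O'$ within distance $L+1+s/2$ of $v$. This hole is $j$-rich in $F$. By Lemma~\ref{lem:ears}, it is still $j$-rich in the subgraph $F'$ induced by the vertices within distance $s/2$ of $O'$. So $F'\notin\cF_H$ by Lemma~\ref{lem:force}. But $F'$ is an induced subgraph of $B_G(v,r/2)$, a contradiction.

Thus $F$ has no wide hole. As $3L\le(r-1)/2$, Lemma~\ref{lem:small} gives $F\in\cF_H$.
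\end{proof}

\begin{theorem}\label{thm:pos}
If $G$ is $r$-generated and $r$-locally $\cF_H$, then $G\in\cF_H$.
\end{theorem}

\begin{proof}
Let $j=2$, and suppose that $G\notin\cF_H$. As $H$ is $2$-connected, it is an induced minor of a block $F$ of $G$. This block is $r$-generated. It is $2$-connected and not a cycle, so all its holes are $2$-rich. This contradicts Lemma~\ref{lem:scale}.

Now let $j=3$. The following three claims together show that $G\in\cF_H$.

\medskip\noindent
\textbf{Claim 1.} \emph{Every shortest skeleton in $G$ is $2L$-generated, and its paths $P_{xy}$ have length at most $2L$. Every skeleton whose paths have length at most $3L$ has no wide hole and lies in $\cF_H$.}

\smallskip
A shortest skeleton is $2L$-generated by Lemmas~\ref{lem:skeleton} and~\ref{lem:scale}(i). Each of its paths lies on a cycle, and hence on a cycle of length at most $2L$. The torso is then $2L$-generated too. So a skeleton with paths of length at most $3L$ is $6L^2$-generated, and Lemma~\ref{lem:scale}(ii) applies.

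\medskip\noindent
\textbf{Claim 2.} \emph{For every subdivision $K$ of $K_4$ in $G$, every induced $W(K)$-path has length at most $m$.}

\smallskip
Suppose not. Choose $K$ and a counterexample $P$ with $\|P\|$ minimum, and write $W=W(K)$. The ends $u,v$ of $P$ are non-adjacent. Let $S$ be a shortest skeleton for $K$, and let $O_0$ be a shortest cycle of $S$ containing $P_{uv}$. Then $O_0$ is induced, and $\|O_0\|\le2L$ by Claim~1. By Lemmas~\ref{lem:skeleton} and~\ref{lem:ears}, $O_0$ is rich in the subgraph $F_0$ of $S$ induced by the vertices within distance $L$ of $O_0$ in $S$.

Replace $P_{uv}$ by $P$ in $O_0$ and in $F_0$, and call the results $O$ and $F$. Then $F$ is an induced subgraph of a skeleton, and so of $G$. The hole $O$ is rich in $F$, and the inner vertices of $P$ have degree two in $F$. There are at least $m$ of them, so $F\notin\cF_H$ by Lemma~\ref{lem:force}. We obtain a contradiction by showing that $F$ lies in a ball.

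Call a subpath $P'=u'Pv'$ of length at least two \emph{separated} if the component $D$ of $G-\{u',v'\}$ that contains its interior contains no other vertex of $O$. By Lemma~\ref{lem:skeleton}, $P$ is separated. Choose a shortest separated $P'$ with $\|P\|-\|P'\|\le m$. All vertices of $F$ outside the interior of $P'$ lie within distance $3L$ of $u'$ in $G$. So it suffices to show that
\begin{equation}\label{eq:goal}
P'\subseteq B_G(u',r/2).
\end{equation}

Suppose first that $P'$ is a shortest $u'$--$v'$ path through $D$. The cycle $O$ has exactly one edge from $u'$ to $D$, and hence so has some cycle of length at most $r$. That cycle consists of a $u'$--$v'$ path through $D$ and a path avoiding $D$. Replacing the former by $P'$ proves \eqref{eq:goal}.

So assume that there is a shorter $u'$--$v'$ path through $D$. We show that no vertex $w\in D$ lies on all $u'$--$v'$ paths through $D$. If $w$ did, then by symmetry we could assume that a shortest $u'$--$w$ path $Q$ in $G[D+u']$ is shorter than $u'Pw$. By the choice of $w$, the path $u'Pw$ is separated, and no inner vertex of $Q$ lies on or has a neighbor on $wPv'-w$. Hence $uPu'QwPv$ is an induced $W$-path shorter than $P$, and so has length at most $m$. Then $\|P\|-\|u'Pw\|\le m$, contrary to the choice of $P'$.

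By Menger's theorem there are two internally disjoint $u'$--$v'$ paths through $D$. Add a path in $D$ between their interiors, and the arc of $O$ complementary to $P'$. This gives a subdivision $K'$ of $K_4$ whose branch vertices are $u'$, $v'$ and two vertices of $D$. Put $W'=W(K')$. Some inner vertex of $P'$ lies in $W'$. Otherwise the component of $G-W'$ containing the interior of $P'$ would have only the neighbors $u'$ and $v'$ and so would equal $D$, although $D$ meets $W'$.

Thus $W'$ divides the hole $O$ into at least three induced $W'$-paths. Those in $P'$ are shorter than $P$, and so have length at most $m$. The others have length at most $2L+m\le3L$. Substituting them into a shortest skeleton for $K'$ gives a skeleton that contains $O$ and has paths of length at most $3L$. By Claim~1, $O$ is not wide in it. So $O$ lies within distance $L$ of $u'$, which proves \eqref{eq:goal} and Claim~2.

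\medskip\noindent
\textbf{Claim 3.} \emph{If $G\notin\cF_H$, then some skeleton is not in $\cF_H$.}

\smallskip
Let $(A_h)$ be a model of $H$, with union $U$. Then $G[U]$ contains a subdivision $K$ of $K_4$ with a branch vertex in $A_h$ for each $h$ of degree three. Write $W=W(K)$. Call a torso edge $xy$ \emph{used} if $G[U]$ contains a $W$-path from $x$ to $y$. Choose a skeleton in which $P_{xy}$ is a shortest such path for every used edge. Call $h$ \emph{hidden} if $A_h\cap W=\emptyset$. Hidden vertices have degree two in $H$. By Lemma~\ref{lem:skeleton}, a branch set that meets $P_{xy}$ is hidden or contains $x$ or $y$.

Let $I$ be a maximal path of hidden vertices. Its two neighbors $h,h'$ in $H$ are distinct and non-adjacent, and they determine $I$. The branch sets of $I$ lie in one component of $G-W$. Both $A_h$ and $A_{h'}$ contain a neighbor of this component, say $x$ and $y$, and $xy$ is used. We call $xy$ the \emph{edge of $I$}. The path $P_{xy}$ must meet all branch sets of $I$, so it has at least $|I|$ inner vertices. If a used edge $xy$ is not the edge of any $I$, then $P_{xy}$ meets no hidden branch set, so $x$ and $y$ lie in equal or adjacent branch sets.

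We define new branch sets, starting with $A_h\cap W$ for each $h$ that is not hidden. If $xy$ is the edge of some $I$, we split the interior of $P_{xy}$ into $|I|$ subpaths and take these as the branch sets of $I$. For any other used edge $xy$, we add the interior of $P_{xy}$ to the set containing $x$. These sets have no unwanted adjacencies, since the skeleton is induced. If $h,h'$ are equal or adjacent and not hidden, then every $W$-path in $G[A_h\cup A_{h'}]$ gives a used edge of the second kind. So the new sets are connected and have all required adjacencies. They form a model of $H$ in the skeleton.
\end{proof}

\begin{proof}[Proof of the backward implication of Theorem~\ref{thm:class}]
The class $\cF_{K_3}$ of forests lifts by \ref{F1} and \ref{F2}. Longer cycles are covered by Corollary~\ref{cor:lift}, and $K_4$ by Theorem~\ref{thm:sp}. For all other caps and twin wheels we have $L\le2|H|$, and so $r\ge13L^2$. If $G$ is $r$-locally $\cF_H$, then Theorem~\ref{thm:pos} applies to $G_r$ by \ref{F1} and \ref{F2}.
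\end{proof}

\subsection{Every degree of locality}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose that $|H|\ge5$ and that $\cF_H$ lifts at every $r\ge3$. By Theorems~\ref{thm:range} and~\ref{thm:class}, $H$ is a cap or a twin wheel. The triangular lattice is its own $3$-local cover. It has $H$ as an induced minor: take the boundary of a large hexagon and a suitable vertex next to it. Its $3/2$-balls are wheels. Every induced minor of a wheel has a vertex adjacent to all others or has maximum degree at most two, and $H$ does neither. This is a contradiction.

For $H=K_3$, $C_4$ and $K_4$, the statement is \cite[Theorem~4.2]{AKK}, \cite[Theorem~1]{AKK} and Theorem~\ref{thm:sp}. So let $H$ be the diamond. It is known that $\cF_H$ consists of the graphs whose blocks are complete or cycles; see \cite{DMS}. Indeed, such graphs clearly lie in $\cF_H$. If any other block has a hole, then contracting a component of the rest of the block, and suitable arcs of the hole, gives a diamond or a wheel, and wheels contain diamonds. If it has no hole, then a minimal separator is a clique with at least two vertices, and contracting two full components gives a diamond.

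A ball meets a complete block in the whole block, in a star, or in at most one vertex. So $\cF_H$ descends. To see that it lifts, let $G$ be $r$-generated and $r$-locally $\cF_H$. Let $Q$ be a hole of length at most $r$ or a maximal complete subgraph with at least three vertices. If a cycle of length at most $r$ shares an edge with $Q$, then both lie in one block of a ball. This block is complete or a cycle, so it equals $Q$. Hence every cycle of length at most $r$ lies in $Q$ or shares no edge with it. As $G$ is $r$-generated, the same holds for every cycle, so $Q$ is a block of $G$. Every edge on a cycle lies on an induced cycle of length at most $r$, and so in some such $Q$. Thus $G\in\cF_H$.
\end{proof}

\section{Future work}

Theorem~\ref{thm:range} gives the exact degree of locality for cycles. For the other graphs in Theorem~\ref{thm:class} we have only a quadratic bound, which we did not try to optimize.

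\begin{question}
Let $H$ be a cap or a twin wheel with at least five vertices. At which $r$ does $\cF_H$ lift, and at which even $r$ does it descend?
\end{question}

Our classification also assumes that $H$ is $2$-connected. Lemmas~\ref{lem:neg1} and~\ref{lem:neg2} do not need this, but they say nothing about pendant trees.

\begin{question}
For which finite connected graphs $H$ with a cutvertex does $\cF_H$ lift at all large $r$?
\end{question}

\end{document}
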